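\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=29mm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\half}{\tfrac12}
\newcommand{\sm}{\setminus}
\newcommand{\C}[1]{\ensuremath{\mathcal{C}_{#1}}}
\newcommand{\CC}[1]{\ensuremath{\widehat{\mathcal{C}}_{#1}}}
\newcommand{\D}[1]{\ensuremath{\mathcal{D}_{#1}}}
\newcommand{\DD}[1]{\ensuremath{\widehat{\mathcal{D}}_{#1}}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Highly Connected Minors and Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
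Let $\mathcal{C}_k$ consist of the graphs with no $(k+1)$-connected minor. This paper determines the extremal function of $\mathcal{C}_k$ for every $k$, and compares connectivity with minimum degree in the minor order. There are four main results:
\begin{enumerate}
\item Every graph with $n\geq k$ vertices and more than $kn-\binom{k+1}{2}$ edges has a $(k+1)$-connected minor. This is tight for all $n$ and $k$.
\item Every graph with average degree $D\geq 2k$ has a $(k+1)$-connected minor with average degree greater than $D-k$. Neither $2k$ nor $D-k$ can be improved.
\item We give a sufficient condition for a set of vertices to be the set of roots of a $(k+1)$-connected minor.
\item Minimum degree $\delta\geq1$ forces a minor with connectivity greater than $\frac12\delta$, but does not in general force one with connectivity greater than $\frac56(\delta+1)$. For all $k\geq5$, some minor-minimal $(k+1)$-connected graph has a proper minor with minimum degree $k+1$, which answers a question of Fijav\v{z} and Wood.
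\end{enumerate}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about a minor-closed class of graphs\footnote{Graphs are finite and simple. A graph $H$ is a \emph{minor} of $G$ if $G$ has pairwise disjoint non-empty connected vertex sets, one for each vertex of $H$, such that the sets of adjacent vertices of $H$ are joined by an edge of $G$. These sets are the \emph{branch sets}. We write $\delta(G)$ for the minimum degree, $\kappa(G)$ for the connectivity, and $\overline{G}$ for the complement of $G$. A \emph{non-edge} of $G$ is an edge of $\overline{G}$. The graph $G*H$ consists of disjoint copies of $G$ and $H$ and every edge between them.} is how many edges its $n$-vertex members can have. Fijav\v{z} and Wood \cite{FW} studied the four classes
$$\mathcal{P}_k\subseteq\mathcal{T}_k\subseteq\D{k}\subseteq\C{k}.$$
Here $\mathcal{P}_k$ and $\mathcal{T}_k$ consist of the graphs with pathwidth and treewidth at most $k$, respectively, \D{k} consists of the graphs with no minor of minimum degree greater than $k$, and \C{k} consists of the graphs with no $(k+1)$-connected minor. For the first three classes the answer is $kn-\binom{k+1}{2}$, since one can repeatedly delete a vertex of degree at most $k$. This argument fails for \C{k}, whose members can have minimum degree well above $k$.

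The corresponding question for subgraphs has a long history. Mader \cite{Mader72} proved in 1972 that average degree $4k$ forces a $(k+1)$-connected subgraph. He conjectured that about $3k$ suffices, and constructed graphs showing that the constant $3$ cannot be lowered \cite{Mader79}. Bernshteyn and Kostochka \cite{BK} proved that $\frac{19}{6}k$ suffices; see \cite{Carmesin,Krone} for further results. To the best of our knowledge, no better constant was known for minors, and applications that need only a highly connected minor have relied on the subgraph theorems \cite{BFGL}.

Our first result determines the extremal function of \C{k} exactly. It shows that the four classes above have the same extremal function.

\begin{theorem}\label{thm:Edges}
For all integers $n\geq k\geq1$, every graph with $n$ vertices and more than $kn-\binom{k+1}{2}$ edges has a $(k+1)$-connected minor. This bound is tight for all $n$ and $k$.
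\end{theorem}

For $k\leq5$, Mader \cite{Mader68} proved that the same number of edges forces a $K_{k+2}$-minor. That statement is false for $k=6$, and for large $k$ the average degree needed to force a $K_{k+2}$-minor has order $k\sqrt{\log k}$ \cite{Kostochka,Thomason}. Theorem~\ref{thm:Edges} says that Mader's formula is correct for every $k$ if one asks only for a minor as highly connected as $K_{k+2}$.

Our second result strengthens Theorem~\ref{thm:Edges}, which is the case $d=k$. It says how much of the density can be kept in the minor, and is proved in Section~\ref{sec:Main}.

\begin{theorem}\label{thm:Main}
Let $n\geq k\geq1$ be integers and let $d\geq k$ be real. Every graph with $n$ vertices and more than
$$\binom{k}{2}+\frac{d+k}{2}\,(n-k)$$
edges has a $(k+1)$-connected minor with average degree greater than $d$. This bound is tight whenever $d$ is an integer and $d+1-k$ divides $n-k$.
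\end{theorem}

Thus average degree $D\geq2k$ forces a $(k+1)$-connected minor with average degree greater than $D-k$. Mader's theorem for subgraphs has $4k$ and $D-2k$ in place of $2k$ and $D-k$; see \cite[Theorem~1.4.3]{Diestel}.

The main tool is our third result, which is proved in Section~\ref{sec:Rooted}. A set $W$ of vertices is \emph{$k$-inseparable} in $G$ if no two vertices of $W$ are separated in $G$ by at most $k$ other vertices. A minor is \emph{rooted at} $W$ if it has $|W|$ branch sets, each containing one vertex of $W$.

\begin{theorem}\label{thm:Rooted}
Let $W$ be a $k$-inseparable set of at least $k+2$ vertices in a graph $G$. Suppose that each vertex of $W$ lies in a set of $k+1$ vertices that is $k$-inseparable in $G[W]$. Then $G$ has a $(k+1)$-connected minor rooted at $W$.
\end{theorem}

Finally we compare \C{k} with \D{k}. Let \CC{k} and \DD{k} be their sets of minimal forbidden minors. Fijav\v{z} and Wood \cite[Open Problem~3.4]{FW} asked whether $\CC{k}\subseteq\DD{k}$ for all $k$, and whether \CC{k} consists exactly of the $(k+1)$-connected graphs in \DD{k}. Barioli, Fallat, Gupta and Li \cite{BFGL} asked whether every graph with sufficiently large minimum degree $\delta$ has a $\delta$-connected minor. Our fourth result, proved in Section~\ref{sec:MinDegree}, answers these questions in the negative.

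\begin{theorem}\label{thm:MinDegree}
Let $\mu(k)$ be the least integer such that every graph with minimum degree at least $\mu(k)$ has a $(k+1)$-connected minor. Then for all $k\geq1$,
$$\tfrac65k-3\leq\mu(k)\leq2k.$$
Moreover, $\CC{k}\not\subseteq\DD{k}$ for all $k\geq5$.
\end{theorem}

We have not determined the growth rate of $\mu(k)$. The only outside results used to prove Theorems~\ref{thm:Edges}--\ref{thm:MinDegree} are the theorems of Menger and Hall.

\section{Basics and Extremal Graphs}\label{sec:Basics}

From now on $k\geq1$ is an integer, and \emph{inseparable} means $k$-inseparable. For a graph $G$ and a set $X\subseteq V(G)$, let $e(G)$ and $e(X)$ be the numbers of edges in $G$ and $G[X]$. A \emph{$k$-set} is a set of exactly $k$ vertices.

A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\sm Y$ and $Y\sm X$. Its \emph{separator} is $X\cap Y$, and its \emph{order} is $|X\cap Y|$. We allow $X\subseteq Y$ or $Y\subseteq X$. The separation \emph{splits} a set $W$ if $W\not\subseteq X$ and $W\not\subseteq Y$. So $W$ is inseparable if and only if no separation of order at most $k$ splits $W$, and $G$ is $(k+1)$-connected if and only if $V(G)$ is inseparable and has at least $k+2$ elements. The following facts are standard and follow directly from the definitions.

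\begin{observation}\label{obs:Corners}
Let $(X,Y)$ and $(A,B)$ be separations of a graph $G$.
\begin{enumerate}
\item[(a)] For each $W\subseteq V(G)$, the \emph{restriction} $(X\cap W,Y\cap W)$ is a separation of $G[W]$.
\item[(b)] The pairs $(A\cap X,B\cup Y)$ and $(B\cap Y,A\cup X)$ are separations of $G$, and their orders sum to $|A\cap B|+|X\cap Y|$.
\end{enumerate}
\end{observation}

Cliques glued along a common $K_k$ show that Theorems~\ref{thm:Edges} and \ref{thm:Main} are tight.

\begin{proposition}\label{prop:Tight}
Let $d\geq k$ and $j\geq0$ be integers. Let $G$ be the join of $K_k$ with $j$ disjoint copies of $K_{d+1-k}$, and let $n:=|V(G)|$. Then $e(G)=\binom k2+\frac{d+k}{2}(n-k)$, and every $(k+1)$-connected minor of $G$ has at most $d+1$ vertices.
\end{proposition}

\begin{proof}
Each of the $n-k$ vertices outside $K_k$ has $k$ neighbours in $K_k$ and $d-k$ other neighbours. This gives the number of edges. Consider a $(k+1)$-connected minor. At most $k$ of its branch sets meet $K_k$, and deleting these leaves a connected graph. So the other branch sets lie in a single copy of $K_{d+1-k}$.
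\end{proof}

A graph with at most $d+1$ vertices has average degree at most $d$. When $d=k$ the construction exists for every $n\geq k$, and has no $(k+1)$-connected minor at all.

For $k\leq7$, Theorem~\ref{thm:Edges} also follows from known results on complete minors. The case $k\leq5$ was mentioned above. J{\o}rgensen \cite{Jorgensen} for $k=6$, and Song and Thomas \cite{ST} for $k=7$, determined the graphs that exceed the bound and have no $K_{k+2}$-minor. Each of them contains $K_{2,2,2,2,2}$, $K_{1,2,2,2,2,2}$ or $K_{2,2,2,3,3}$, and these graphs are $8$-connected.

For general $k$ we argue as follows. In a smallest graph that has enough edges, every edge is in $k$ triangles. Such a graph has a separation of order at most $k$ with an inseparable side $X$ (Section~\ref{sec:Triangles}). By minimality, $G[X]$ has many more edges than each of its $k$-vertex subgraphs (Section~\ref{sec:Main}). This yields a set $W\subseteq X$ to which Theorem~\ref{thm:Rooted} applies (Section~\ref{sec:Dense}).

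\section{Rooted Minors}\label{sec:Rooted}

Maximal inseparable sets with at least $k+1$ vertices are the \emph{$(k+1)$-blocks} studied by Carmesin, Diestel, Hamann and Hundertmark \cite{CDHH}. A block alone does not give a highly connected minor. Planar graphs can have $(k+1)$-blocks for arbitrarily large $k$ \cite[Example~2]{CDHH}, but have no $6$-connected minor. So Theorem~\ref{thm:Rooted} needs its hypothesis on $G[W]$.

We show that every edge with an endpoint outside $W$ can be deleted or contracted. Arguments of this kind appear in Tutte's linking theorem \cite{Tutte} and in the work of Hind and Oellermann \cite{HO}. The hypothesis on $G[W]$ rules out a configuration like the T-shaped separations of \cite{CDHH}.

\begin{proof}[Proof of Theorem~\ref{thm:Rooted}]
We use induction on $|V(G)|+e(G)$. If $W=V(G)$ then $G$ is $(k+1)$-connected. Otherwise let $v\in V(G)\sm W$. If $v$ is isolated then apply induction to $G-v$. Now assume that $v$ has a neighbour $u$.

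Let $G/uv$ be obtained by contracting $uv$ and calling the new vertex $u$. Since $v\notin W$, both $G-uv$ and $G/uv$ contain $G[W]$ as a subgraph, and their minors rooted at $W$ are minors of $G$ rooted at $W$. Adding edges preserves inseparability. So we are done by induction if $W$ is inseparable in $G-uv$ or in $G/uv$. Suppose that it is inseparable in neither.

Then $G-uv$ has a separation $(X_1,X_2)$ of order at most $k$ that splits $W$. Take such a separation of $G/uv$ as well, and add $v$ to each side that contains $u$. The result is a separation $(Y_1,Y_2)$ of $G$ that splits $W$. Since $W$ is inseparable in $G$, the order has increased. Thus
$$u,v\in Y_1\cap Y_2\quad\text{and}\quad|Y_1\cap Y_2|=k+1.$$
As $v\notin W$, both $(X_1,X_2)$ and $(Y_1,Y_2)$ restrict to separations of $G[W]$ of order at most $k$.

Call a pair $(i,j)\in\{1,2\}^2$ \emph{occupied} if $|W\cap X_i\cap Y_j|\geq k+1$. Fix $i$. Some vertex $w\in W$ is not in $X_{3-i}$. By assumption, $w$ lies in a set of $k+1$ vertices that is inseparable in $G[W]$. This set is contained in $X_i$, and in one of $Y_1$ and $Y_2$. Hence $(i,j)$ is occupied for some $j$. In the same way, for each $j$ there is an $i$ such that $(i,j)$ is occupied. It follows that $(1,1)$ and $(2,2)$ are both occupied, or $(1,2)$ and $(2,1)$ are both occupied. By exchanging $Y_1$ and $Y_2$ we may assume the former.

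By Observation~\ref{obs:Corners},
$$(X_1\cap Y_1,\,X_2\cup Y_2)\quad\text{and}\quad(X_2\cap Y_2,\,X_1\cup Y_1)$$
are separations of $G-uv$ whose orders sum to at most $2k+1$. By symmetry, the first has order at most $k$. It is also a separation of $G$, because $u,v\in Y_2$. We have $W\not\subseteq X_1\cap Y_1$. Since $(1,1)$ is occupied, some vertex of $W\cap X_1\cap Y_1$ is outside the separator, so $W\not\subseteq X_2\cup Y_2$. Thus a separation of $G$ of order at most $k$ splits $W$, which is a contradiction.
\end{proof}

\section{Graphs with Many Triangles}\label{sec:Triangles}

This section finds an inseparable set that is attached to the rest of the graph by at most $k$ vertices. We shrink one side of a separation while keeping the separator well connected on the other side. A similar device was used by Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT}.

\begin{lemma}\label{lem:Triangles}
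Let $G$ be a non-empty graph with no isolated vertex, in which every edge is in at least $k$ triangles. Then $G$ has a separation $(X,Y)$ of order at most $k$ such that $|X|\geq k+2$ and $X$ is inseparable in $G$.
\end{lemma}

\begin{proof}
For an edge $xy$, let $T(xy)$ consist of $x$, $y$ and their common neighbours. So $|T(xy)|\geq k+2$. If $(A,B)$ is a separation of $G$ and $x\in A\sm B$, then $T(xy)\subseteq A$.

Call a separation $(X,Y)$ of $G$ with separator $S$ \emph{good} if $|S|\leq k$ and $X\not\subseteq Y$, and every separation $(A,B)$ of $G[Y]$ satisfies
\begin{equation}\label{eqn:Good}
|A\cap B|\geq\min\{|S\cap A|,|S\cap B|\}.
\end{equation}
The separation $(V(G),\emptyset)$ is good. Choose a good separation $(X,Y)$ with $|X|$ minimum, and let $S:=X\cap Y$.

Every vertex $x\in X$ is incident to an edge with an endpoint in $X\sm Y$. Otherwise $x\in S$, since $x$ is not isolated, and $(X\sm\{x\},Y)$ is a good separation. Hence
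\begin{equation}\label{eqn:Book}
\text{every $x\in X$ has a neighbour $y$ with $T(xy)\subseteq X$.}
\end{equation}
In particular, $|X|\geq k+2$. It remains to show that $X$ is inseparable.

Suppose that a separation $(A,B)$ of $G$ of order at most $k$ splits $X$. Apply \eqref{eqn:Good} to its restriction to $Y$. By symmetry we may assume that $|S\cap A|\leq|A\cap B\cap Y|$. The separation $(A\cap X,B\cup Y)$ then has order
\begin{equation}\label{eqn:Push}
|(A\cap B)\sm Y|+|S\cap A|\leq|A\cap B|.
\end{equation}
Applying \eqref{eqn:Book} to a vertex of $X\sm B$ gives $|A\cap X|\geq k+2$, so $A\cap X\not\subseteq B\cup Y$. Also $A\cap X\neq X$. Thus $G$ has a separation $(X',Y')$ of order at most $k$ such that
\begin{equation}\label{eqn:Smaller}
X'\subsetneq X,\qquad Y\subseteq Y',\qquad X'\not\subseteq Y'.
\end{equation}
Choose such a separation with minimum order, and let $S':=X'\cap Y'$.

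By the choice of $X$, the separation $(X',Y')$ is not good. So $G[Y']$ has a separation $(C,D)$ with
\begin{equation}\label{eqn:Bad}
|C\cap D|<\min\{|S'\cap C|,|S'\cap D|\}.
\end{equation}
Apply \eqref{eqn:Good} to the restriction of $(C,D)$ to $Y$. By symmetry we may assume that $|S\cap C|\leq|C\cap D\cap Y|$. Since $(X\cap Y',Y)$ is a separation of $G[Y']$, so is $(C\cap X,D\cup Y)$. As in \eqref{eqn:Push}, its order is at most $|C\cap D|$. Since $S'\subseteq X$, it too satisfies \eqref{eqn:Bad}. We may therefore assume that $C\subseteq X$ and $Y\subseteq D$.

By \eqref{eqn:Bad} there is a vertex $y\in S'\sm D$. Then $y\notin Y$. If $y$ had no neighbour in $Y'\sm X'$, then $(X',Y'\sm\{y\})$ would be a separation of smaller order satisfying \eqref{eqn:Smaller}. So $y$ has a neighbour $z\in Y'\sm X'$, and $T(yz)\subseteq Y'$. Every neighbour of $y$ in $Y'$ lies in $C$. Hence $T(yz)\subseteq C$ and $|C|\geq k+2$.

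Now consider $(C,D\cup X')$. A vertex of $C\sm(D\cup X')$ has all its neighbours in $Y'$, and therefore in $C$. So this pair is a separation of $G$. By \eqref{eqn:Bad}, its order is
$$|C\cap D|+|S'\sm D|<|S'|\leq k.$$
Since $|C|\geq k+2$, we have $C\not\subseteq D\cup X'$. Moreover $Y\subseteq D$, and $C\subseteq X\cap Y'\subsetneq X$ because $X'\not\subseteq Y'$. Thus $(C,D\cup X')$ satisfies \eqref{eqn:Smaller}, contrary to the choice of $(X',Y')$.
\end{proof}

\section{Inseparable Sets in Dense Graphs}\label{sec:Dense}

Carmesin et al.\ \cite{CDHH} proved that average degree $3k$ forces a $(k+1)$-block. A recent preprint \cite{Blocks} gives the sharp edge bound, and shows that average degree $2k-1$ suffices. We need a statement that differs from these in two ways. First, our hypothesis only compares the number of edges with the number in each $k$-set, so the graph may have average degree well below $2k$. Second, the sets that we find must be inseparable within their own union.

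The proof repeatedly splits vertex sets along small separations, as in \cite{Mader72,Carmesin}. The difficulty with this method is that one non-edge can lie in many of the sets, and so be counted many times. We split all the sets at once along a single separation, and control the overlap by the next lemma. Let $x^+:=\max\{x,0\}$.

\begin{lemma}\label{lem:Count}
Let $P$ and $Q$ be disjoint finite sets. For each $i$ in a finite non-empty set $I$, let $P_i\subseteq P$ and $Q_i\subseteq Q$ and $R_i\subseteq P_i\cup Q_i$ have sizes $p_i$, $q_i$ and $r_i$. Suppose that the sets $R_i$ are pairwise disjoint. Let $M:=\bigcup_i(P_i\times Q_i)$.
\begin{enumerate}
\item[(a)] With $\alpha_i:=(r_i-q_i)^+$ and $\beta_i:=(r_i-p_i)^+$,
$$|M|\geq\half\sum_i\big(r_i^2-\alpha_i^2-\beta_i^2\big).$$
\item[(b)] Suppose that $p_i,q_i\geq r_i$ for all $i$. Then for some $j\in I$ and some $Z\subseteq P_j\cup Q_j$ with $|Z|=r_j$, at least $\half\sum_ir_i^2$ pairs in $M$ have an element outside $(P_j\cup Q_j)\sm Z$.
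\end{enumerate}
\end{lemma}

\begin{proof}
(a) Remove elements of $P_i\sm R_i$ from $P_i$ until $p_i\leq r_i$, and do likewise for $Q_i$. This does not change $\alpha_i$ or $\beta_i$, and does not increase $|M|$. Let
$$a_i:=|P_i\cap R_i|,\quad b_i:=|Q_i\cap R_i|,\quad u_i:=|P_i\sm R_i|,\quad w_i:=|Q_i\sm R_i|.$$
Then $r_i=a_i+b_i$ and $\alpha_i=a_i-w_i$ and $\beta_i=b_i-u_i$. Let $M_i$ be the set of pairs in $P_i\times Q_i$ with an element in $R_i$. Then
$$|M_i|=a_ib_i+a_iw_i+u_ib_i=\half\big(r_i^2-\alpha_i^2-\beta_i^2\big)+\half\big(u_i^2+w_i^2\big).$$
Since the sets $R_i$ are disjoint, each pair $(x,y)$ lies in at most two of the sets $M_i$. If it lies in two, then $x\in R_i\cap P_j$ and $y\in R_j\cap Q_i$ for some distinct $i$ and $j$. Summing over ordered pairs $(i,j)$, the number of pairs counted twice is at most
$$\sum_{i\neq j}|R_i\cap P_j|\,|R_j\cap Q_i|\leq\half\sum_{i\neq j}\big(|R_i\cap P_j|^2+|R_j\cap Q_i|^2\big)\leq\half\sum_ju_j^2+\half\sum_iw_i^2.$$
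Subtracting this from $\sum_i|M_i|$ proves (a).

(b) Choose $j$ with $r_j$ maximum. By symmetry assume that $p_j\leq q_j$. Let $Z$ be any set of $r_j$ elements of $P_j$. For each $i$, give each element of $R_i$ weight $\half r_i$. The total weight is $\half\sum_ir_i^2$. The weight inside $P_j\cup Q_j$ is at most
$$\half r_j(p_j+q_j)\leq r_jq_j=|Z\times Q_j|.$$
An element of $R_i$ outside $P_j\cup Q_j$ is in at least $\min\{p_i,q_i\}\geq r_i$ pairs of $M\sm(P_j\times Q_j)$. Each pair has two elements, so the weight outside $P_j\cup Q_j$ is at most $|M\sm(P_j\times Q_j)|$. The sets $Z\times Q_j$ and $M\sm(P_j\times Q_j)$ are disjoint, and each of their pairs has an element outside $(P_j\cup Q_j)\sm Z$.
\end{proof}

\begin{lemma}\label{lem:Dense}
Let $d\geq k$ be real. Let $H$ be a graph with $k+r$ vertices, where $r\geq0$, such that every $k$-set $L\subseteq V(H)$ satisfies
$$e(H)-e(L)>\frac{d+k}{2}\,r.$$
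Then there is a non-empty set $W\subseteq V(H)$ such that
\begin{enumerate}
\item[(W1)] $W$ is a union of sets that have more than $d+1$ vertices and are inseparable in $H[W]$, and
\item[(W2)] $H[W]$ has average degree greater than $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau:=d+1-k\geq1$ and $f(x):=\half x(x-\tau)$. For each $k$-set $L$, there are $kr+\binom r2$ pairs of vertices not contained in $L$, and $kr+\binom r2-\frac{d+k}{2}r=f(r)$. So the hypothesis says that
\begin{equation}\label{eqn:Few}
\text{for each $k$-set $L$, fewer than $f(r)$ non-edges are not contained in $L$.}
\end{equation}

Consider finite non-empty families $\B=(B_i:i\in I)$ of subsets of $V(H)$, called \emph{bags}, each with at least $k$ vertices. The \emph{excess} of $B_i$ is $r_i:=|B_i|-k$. A non-edge is \emph{covered} if some bag contains it. Let $\nu(\B)$ be the number of non-edges of $H$ that are not covered. We require that
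\begin{enumerate}
\item[(B1)] $\big|\bigcup_{i\in J}B_i\big|\geq k+\sum_{i\in J}r_i$ for every non-empty $J\subseteq I$, and
\item[(B2)] $\nu(\B)+\sum_{i\in I}f(r_i)\geq f(r)$.
\end{enumerate}
The family whose only bag is $V(H)$ satisfies both conditions. Choose $\B$ satisfying (B1) and (B2) with $\nu(\B)$ maximum, and then with $|I|$ minimum. Let $W:=\bigcup_iB_i$.

Let $L$ be a $k$-set contained in a bag. Every non-edge in $L$ is covered. So \eqref{eqn:Few} and (B2) imply that
\begin{equation}\label{eqn:Covered}
\text{fewer than $\textstyle\sum_if(r_i)$ covered non-edges are not contained in $L$.}
\end{equation}
In particular, $f(r_i)>0$ for some $i$. Discarding the bags with $f(r_i)\leq0$ preserves (B1) and (B2), and does not decrease $\nu(\B)$. By the choice of $\B$ there are no such bags. Thus $r_i>\tau$ and $|B_i|>d+1$ for all $i$.

\medskip\noindent\textbf{Proof of (W1).} We show that each bag is inseparable in $H[W]$. Suppose that a separation $(X,Y)$ of $H[W]$ of order at most $k$ splits some bag. Let $P:=X\sm Y$ and $Q:=Y\sm X$, and let $P_i:=B_i\cap P$ and $Q_i:=B_i\cap Q$. By (B1), every $J\subseteq I$ satisfies
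$$\Big|\bigcup_{i\in J}(P_i\cup Q_i)\Big|\geq\sum_{i\in J}r_i.$$
By Hall's theorem, applied with $r_i$ copies of each index $i$, there are pairwise disjoint sets $R_i\subseteq P_i\cup Q_i$ with $|R_i|=r_i$. Define $p_i$, $q_i$, $\alpha_i$, $\beta_i$ and $M$ as in Lemma~\ref{lem:Count}. Every pair in $M$ is a covered non-edge, and $M\neq\emptyset$ since some bag is split.

\smallskip\textbf{Case 1.} \emph{$\min\{p_i,q_i\}\leq r_i$ for some $i$.} For each $i$ we have $|B_i\cap X|=k+r_i-q_i$ and $|B_i\cap Y|=k+r_i-p_i$. Let $\B'$ be the family of all those sets $B_i\cap X$ and $B_i\cap Y$ that have at least $k$ vertices. This family is non-empty. When $B_i\cap X$ and $B_i\cap Y$ belong to it, their excesses are $\alpha_i$ and $\beta_i$ respectively; when one does not, the corresponding number is $0$. Since $p_i+q_i\geq r_i$, we have $\alpha_i+\beta_i\leq r_i$.

To check (B1), take a non-empty subfamily of $\B'$, and let $J$ index the bags of $\B$ from which its members come. If it contains both $B_i\cap X$ and $B_i\cap Y$, then these sets have union $B_i$ and total excess at most $r_i$. If it contains only one of them, then in passing from $B_i$ to that set the excess drops by exactly the number of vertices removed. Hence the size of the union minus the total excess is at least as large for this subfamily as for $(B_i:i\in J)$. So $\B'$ satisfies (B1).

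No bag of $\B'$ contains a pair in $M$. By Lemma~\ref{lem:Count}(a), and since $\alpha_i+\beta_i\leq r_i$,
$$\nu(\B')-\nu(\B)\geq|M|\geq\half\sum_i\big(r_i^2-\alpha_i^2-\beta_i^2\big)\geq\sum_i\big(f(r_i)-f(\alpha_i)-f(\beta_i)\big).$$
As $f(0)=0$, it follows that $\B'$ satisfies (B2). But $\nu(\B')>\nu(\B)$, contrary to the choice of $\B$.

\smallskip\textbf{Case 2.} \emph{$\min\{p_i,q_i\}>r_i$ for all $i$.} Take $j$ and $Z$ from Lemma~\ref{lem:Count}(b). Then $L:=B_j\sm Z$ is a $k$-set, and $L\cap(P\cup Q)=(P_j\cup Q_j)\sm Z$. So at least $\half\sum_ir_i^2\geq\sum_if(r_i)$ pairs in $M$ are not contained in $L$. This contradicts \eqref{eqn:Covered}, and (W1) follows.

\medskip\noindent\textbf{Proof of (W2).} Let $m$ be the number of covered non-edges, and let $\sigma:=\sum_i(r_i-\tau)$. Let $B_j$ be a largest bag, and let $\rho$ be the proportion of pairs in $B_j$ that are non-edges. By averaging, some $k$-set $L\subseteq B_j$ contains $\ell\leq\rho\binom k2$ non-edges. There are at least $kr_j$ other pairs in $B_j$, and a proportion at least $\rho$ of them are non-edges. By \eqref{eqn:Covered},
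$$\rho kr_j\leq m-\ell<\sum_if(r_i)\leq\half r_j\sigma.$$
Hence $2\ell\leq\rho k^2\leq k\sigma$, and
$$2m<2\sum_if(r_i)+k\sigma=\sum_i(r_i-\tau)(r_i+k)=\sum_i(r_i-\tau)|B_i|.$$
By (B1), each vertex $v\in W$ shares a bag with at least $k-1+\sum_{i:\,v\in B_i}r_i$ other vertices. Each of these is a neighbour of $v$ or forms a covered non-edge with $v$. Summing over $v$,
$$2e(W)\geq(k-1)|W|+\sum_ir_i|B_i|-2m>(k-1)|W|+\tau\sum_i|B_i|\geq(k-1+\tau)|W|=d|W|.\qedhere$$
\end{proof}

\section{Dense Graphs are not in $\mathcal{C}_k$}\label{sec:Main}

We now combine the last three sections. Passing to a smallest dense minor, so that every edge is in many triangles, goes back to Mader \cite{Mader67,Mader68}. Contracting disjoint paths from a separator to a dense subgraph is also a standard step; see \cite{TW} for example.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Tightness is shown by Proposition~\ref{prop:Tight}. Call a graph \emph{dense} if it has $n\geq k$ vertices and more than $\binom k2+\frac{d+k}{2}(n-k)$ edges. Let $G$ be a dense minor of the given graph with the fewest vertices. A graph with exactly $k$ vertices is not dense, so $|V(G)|\geq k+1$. Every minor $G'$ of $G$ with $k\leq|V(G')|<|V(G)|$ fails to be dense, and so satisfies
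\begin{equation}\label{eqn:Loss}
e(G)-e(G')>\frac{d+k}{2}\,\big(|V(G)|-|V(G')|\big).
\end{equation}
Since $d\geq k$, deleting a vertex or contracting an edge removes more than $k$ edges. Thus $G$ has no isolated vertex, and every edge is in at least $k$ triangles. By Lemma~\ref{lem:Triangles}, $G$ has a separation $(X,Y)$ of order at most $k$ such that $|X|\geq k+2$ and $X$ is inseparable in $G$. Let $S:=X\cap Y$.

Let $L\subseteq X$ be any $k$-set. We claim that $G[X]$ contains $|S|$ disjoint $S$--$L$ paths. If not, then by Menger's theorem $G[X]$ has a separation $(A,B)$ of order less than $|S|$ with $S\subseteq A$ and $L\subseteq B$. Then $(A\cup Y,B)$ is a separation of $G$ with separator $A\cap B$. Neither $S$ nor $L$ is contained in this separator, so $(A\cup Y,B)$ splits $X$. This contradiction proves the claim.

Each of these paths has exactly one vertex in $S$ and exactly one in $L$, possibly the same. Let $G'$ be obtained from $G$ by contracting each path into its vertex in $L$, and deleting the remaining vertices of $X\sm L$. Then $G'$ has at least $k$ vertices, and $|X|-k$ fewer than $G$. The edges of $G[L]$ and the edges with an endpoint in $Y\sm X$ survive as distinct edges of $G'$. So \eqref{eqn:Loss} gives
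$$e(X)-e(L)\geq e(G)-e(G')>\frac{d+k}{2}\,\big(|X|-k\big).$$

Hence Lemma~\ref{lem:Dense} applies to $G[X]$, and gives a set $W\subseteq X$ satisfying (W1) and (W2). As a subset of $X$, the set $W$ is inseparable in $G$. By (W1), we have $|W|\geq k+2$, and each vertex of $W$ lies in a set of $k+1$ vertices that is inseparable in $G[W]$. By Theorem~\ref{thm:Rooted}, $G$ has a $(k+1)$-connected minor rooted at $W$. We may keep every edge between distinct branch sets. Then this minor contains $G[W]$ as a spanning subgraph, so its average degree is greater than $d$ by (W2).
\end{proof}

Theorem~\ref{thm:Edges} follows, since $\binom k2+k(n-k)=kn-\binom{k+1}{2}$. In terms of average degree we have:

\begin{corollary}\label{cor:Average}
Every graph with average degree $D\geq2k$ has a $(k+1)$-connected minor with average degree greater than $D-k$.
\end{corollary}

\begin{proof}
Such a graph has $n>k$ vertices and $\frac D2n>\binom k2+\frac D2(n-k)$ edges. Apply Theorem~\ref{thm:Main} with $d:=D-k$.
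\end{proof}

The average degree of the graph in Proposition~\ref{prop:Tight} tends to $d+k$ as $j\to\infty$. Taking $d=k$ shows that $2k$ cannot be replaced by a smaller number in Corollary~\ref{cor:Average}. Taking $d>k$ shows that $D-k$ cannot be replaced by $D-k+\varepsilon$ for any $\varepsilon>0$.

\section{Minimum Degree and Connectivity}\label{sec:MinDegree}

This section proves Theorem~\ref{thm:MinDegree}. Corollary~\ref{cor:Average} gives $\mu(k)\leq2k$. That is,
\begin{equation}\label{eqn:Sandwich}
\D{k}\subseteq\C{k}\subseteq\D{2k-1}.
\end{equation}
Fijav\v{z} and Wood \cite{FW} showed that $\C{k}=\D{k}$ for $k\leq3$. A graph of Mader \cite{Mader68} with minimum degree $5$ and no $5$-connected minor shows that $\C{4}\neq\D{4}$; see \cite{FW,BFGL}. For large $k$ the gap is linear in $k$.

\begin{proposition}\label{prop:Gap}
For $a\geq1$, let $G$ be the join of $K_{a,a}$ with two disjoint copies of $K_a$. Then $\delta(G)=3a-1$, and every minor of $G$ has connectivity at most $\frac52a$.
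\end{proposition}

\begin{proof}
The vertices of $K_{a,a}$ have degree $3a$, and the others have degree $3a-1$. Let $H$ be a minor of $G$ with $h$ vertices. We may assume that $\kappa(H)>2a$. At most $2a$ branch sets meet $K_{a,a}$, so the other branch sets lie in a single copy of $K_a$.

Let $s$ be the largest number of singleton branch sets in one colour class of $K_{a,a}$. These are independent in $H$, so $\kappa(H)\leq\delta(H)\leq h-s$. There are at most $a+2s$ singleton branch sets in total, and every other branch set has at least two vertices. Hence $4a\geq2h-(a+2s)$, and $h-s\leq\frac52a$.
\end{proof}

For $k\geq3$, taking $a:=\lfloor\frac25k\rfloor$ gives $\mu(k)\geq3a\geq\frac65k-3$. For $k\leq2$ this bound is trivial. The next result completes the proof of Theorem~\ref{thm:MinDegree}.

\begin{proposition}\label{prop:Obstruction}
For $k\geq5$, let $F$ be the disjoint union of a $4$-vertex path and a $k$-cycle. Then $\overline F\in\CC{k}$ and $\overline F\notin\DD{k}$.
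\end{proposition}

\begin{proof}
Let $G:=\overline F$, and let $x$ and $y$ be the ends of the path. The graph $G-xy$ is a $(k+1)$-regular proper minor of $G$. So $G\notin\DD{k}$.

A graph on $k+4$ vertices is $(k+1)$-connected if and only if every four vertices induce a connected subgraph. Equivalently, its complement contains neither $K_{1,3}$ nor $C_4$ as a subgraph. Thus $G$ is $(k+1)$-connected. Adding $xy$ to $F$ creates a $C_4$, and adding any other edge creates a $K_{1,3}$. So no proper spanning subgraph of $G$ is $(k+1)$-connected.

Suppose that $H$ is a $(k+1)$-connected minor of $G$ with $k+4-j$ vertices, where $j\geq1$. Then $j\leq2$. Let $Z$ be the set of vertices of $G$ that do not form singleton branch sets. Then $|Z|\leq2j$, and $F-Z$ is a subgraph of $\overline H$. If $j=1$ then $\overline H$ has maximum degree at most $1$. So $Z$ contains at least one vertex of the path and two of the cycle, contrary to $|Z|\leq2$. If $j=2$ then $H$ is complete. So $Z$ meets every edge of $F$, and $|Z|\geq2+\lceil k/2\rceil\geq5$, contrary to $|Z|\leq4$. Hence $G\in\CC{k}$.
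\end{proof}

\begin{open}
Does $\mu(k)/k$ converge as $k\to\infty$, and to what? By Theorem~\ref{thm:MinDegree}, any limit lies between $\frac65$ and $2$.
\end{open}

Every graph in \D{k} is $(k+1)$-colourable by the greedy algorithm. So \eqref{eqn:Sandwich} implies that every graph in \C{k} is $2k$-colourable. Hadwiger's conjecture would have given $k+1$ colours, but it was recently disproved \cite{OpenAI}. Theorem~\ref{thm:Edges} suggests that the following consequence of it might still hold.

\begin{open}
Is every graph with no $(k+1)$-connected minor $(k+1)$-colourable?
\end{open}

\end{document}
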